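\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{hypo}[thm]{Assumptions}
\newcommand{\e}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\om}{\Omega}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cW}{\mathcal W}
\newcommand{\dt}{\partial_t}
\newcommand{\dist}{\operatorname{dist}}

\title{Space dependent adhesion with load dependent linkages:\\ tear-off, dry friction and total detachment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the fully coupled model of Mili\v si\'c and Oelz, in which an elastic membrane adheres to a substrate through bonds whose off-rate $\zeta(u)$ depends on their elongation $u$. We take the limit of fast turnover in any dimension, under increasing loads of any size, with an on-rate $\beta$ bounded away from zero. Tear-off, which does not occur before the limit, appears as a jump in time, and its nature is decided by $\kappa=\lim_{u\to\infty}\zeta(u)/u$. If $\kappa=0$, there is no tear-off. If $0<\kappa<\infty$ and $\zeta(u)\ge\kappa u$, there is a tear-off exactly when the initial force exceeds $\beta/\kappa$ somewhere. Under fast loading the limit then obeys the law of dry friction with threshold $\beta/\kappa$, and the detached zone is given by an obstacle problem. If $\kappa=\infty$, as for Bell's law, every tear-off is total: an overload on an arbitrarily small set detaches the whole membrane at once. The proofs rest on a sharp dissipation inequality and on a rigidity result for rapid slip.
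\end{abstract}

\section{Introduction}

\subsection{Biological and mathematical context}

A crawling cell pulls on its substrate through protein bonds which attach, stretch and break. A bond lives for a short time, and it breaks sooner when it is under tension \cite{Bell}. At the scale of the cell this turnover acts as a friction, until the load becomes too strong and the adhesion is torn off. Population models for such bonds go back to Schallamach \cite{Scha} and to Lacker and Peskin \cite{LaPe}. Their force--velocity relations and the stability of steady sliding are discussed in the physics literature, see \cite{SrWa,Sens}. The model considered here comes from the work of Oelz, Schmeiser and Small on the lamellipodium \cite{OSS,OeSch}. It contains a small parameter $\e$, which measures both the lifetime and the compliance of the bonds.

The rigorous study of the limit $\e\to0$ was started by Mili\v si\'c and Oelz. For a prescribed off-rate they obtained linear friction, first for a single adhesion point \cite{MO1,MO2} and then for a membrane \cite{MO4}, where the limit is a heat equation. Loads of bounded variation and convex bond energies were treated later \cite{AlMi,MiSch}, again with kinetics that do not depend on the load.

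When the off-rate depends on the elongation, the model is called fully coupled. In that case the results of \cite{MO2,MO3,MO4} concern a fixed $\e$. A single point tears off in finite time under a large force \cite{MO3}. For a one-dimensional membrane the solution is instead global, and the bond population never vanishes if the on-rate has a positive lower bound \cite{MO4}. This result and a simulation led the authors of \cite{MO4} to suggest that an extended adhesion can detach only if the on-rate vanishes. Both papers require a globally Lipschitz off-rate, which excludes Bell's exponential law.

Here we let $\e\to0$ in the fully coupled, space dependent model. We show that the load alone does cause detachment in this limit, we classify the ways in which it does so, and we derive dry friction from the kinetics of the bonds. Dry friction has been derived before from wiggly energy landscapes \cite{Mie,GiDe}, and a threshold law for a single point is obtained in \cite{MiSch} from a non-smooth bond energy. In the present model the bonds are linear springs, and the threshold is a ratio of reaction rates.

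\subsection{The model and the results}

Let $\om\subset\RR^n$ be a bounded connected open set with $C^{1,1}$ boundary. The position $z_\e(x,t)$ of the membrane and the density $\rho_\e(x,a,t)$ of bonds of age $a>0$ solve
\begin{equation}\label{eq.rho}
\left\{\begin{aligned}
&\tau\dt\rho_\e+\partial_a\rho_\e+\zeta(u_\e)\rho_\e=0,\\
&\rho_\e(x,0,t)=\beta(x)\,(1-\mu_\e(x,t)),\qquad \rho_\e(x,a,0)=\rho_I(x,a),
\end{aligned}\right.
\end{equation}
\begin{equation}\label{eq.z}
\left\{\begin{aligned}
&f_\e=\Delta z_\e+S\ \text{ in }\om,\qquad z_\e=0\ \text{ on }\partial\om,&& t\ge0,\\
&z_\e(x,t)=z_p(x),&& t<0.
\end{aligned}\right.
\end{equation}
Here $S$ is the load. The elongation, the bond population and the adhesion force are
\[
u_\e=\frac{z_\e(x,t)-z_\e(x,t-\tau a)}{\e},\qquad \mu_\e=\int_0^\infty\rho_\e\,da,\qquad f_\e=\int_0^\infty u_\e\rho_\e\,da .
\]
We assume $0<\e\le\tau\le1$ and let $\tau\to0$. The choice $\tau=\e$ is the model of \cite[Section 7]{MO4}. The regime $\e/\tau\to0$ is the same model with the load $S(x,t/T)$, observed on the time scale $T=\e/\tau$, so that $\e\ll T\ll1$. We call it \emph{fast loading}.

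The load increases with time. Let $f_I=\Delta z_p+S(\cdot,0)\ge0$ be the initial force. Let $z_S(t)\in H^1_0(\om)$ solve $-\Delta z_S=S(t)$; it is the position that the membrane would take without any adhesion. We set
\[
\kappa:=\lim_{u\to+\infty}\frac{\zeta(u)}u\in[0,\infty],\qquad \kappa_*:=\inf_{u>0}\frac{\zeta(u)}u .
\]
Along a subsequence, $z_\e$ converges to a function $z_0$ which is nondecreasing in time. If $\kappa>0$, the bond population tends to zero at the jumps of $z_0$ (Lemma \ref{lem.ext}), so a jump is a tear-off. For $\tau=\e$, as well as under fast loading, we prove the following.
\begin{itemize}
\item If $\kappa=0$, then $z_0$ never jumps (Theorem \ref{thm.crit}).
\item If $0<\kappa=\kappa_*<\infty$, as for $\zeta(u)=1+|u|$, then $z_0$ can jump only at $t=0$. It does so if and only if $f_I>\beta/\kappa$ on a set of positive measure, and a small overload gives a small jump (Theorem \ref{thm.crit}).
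\item If $\kappa=\infty$, as for $\zeta(u)=e^{|u|}$, then every jump brings the whole membrane to the free position $z_S(t)$. This happens at $t=0$ as soon as $f_I>\beta/\kappa_*$ on a set of positive measure, however small (Theorem \ref{thm.total}).
\end{itemize}
Under fast loading we also identify the motion. In the first case the membrane does not move. In the third case, if $f_I$ has a positive lower bound, it stays at rest until it detaches completely. In the second case it obeys the law of dry friction
\begin{equation}\label{eq.coulomb}
\dt z_0\ge0,\qquad \Delta z_0+S\le\frac\beta\kappa,\qquad \dt z_0=0\ \text{ where }\ \Delta z_0+S<\frac\beta\kappa ,
\end{equation}
and $\mu_\e\to0$ in the sliding zone (Theorem \ref{thm.dry}).

The bound $\beta/\kappa_*$ on the force follows from the balance of bonds, as in \cite{MO3}. The difficulty lies in the opposite direction. We have no uniform lower bound on $\mu_\e$ and no comparison principle for the coupled system, and the motion may be irregular at every scale between that of the bonds and that of $\om$. Two arguments overcome this.
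\begin{enumerate}[(i)]
\item For linear growth, we show that no monotone motion, however irregular, spends less than $\beta/\kappa$ per unit of distance, up to an error proportional to the elapsed time (Propositions \ref{prop.sharp} and \ref{prop.work}). The proof is a calibration which pairs the rupture probability of a bond with that of the time-reversed motion.
\item For superlinear growth, we show that a rapid slip erases the force. After a blow-up, the increments of the position are therefore superharmonic, and a slip cannot remain local (Proposition \ref{prop.rigid}).
\end{enumerate}

Section \ref{sec.hypo} collects the hypotheses. Section \ref{sec.exist} gives global existence in any dimension, with no growth condition on $\zeta$. Section \ref{sec.nrj} contains the energy estimates. We pass to the limit in Section \ref{sec.lin} when $\kappa<\infty$, and in Section \ref{sec.super} when $\kappa=\infty$. Section \ref{sec.concl} discusses two examples and the questions left open.

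\section{Notations and hypotheses}\label{sec.hypo}

The following assumptions hold throughout the paper.

\begin{hypo}
The reaction rates satisfy:
\begin{enumerate}[(i)]
\item $\beta\in L^\infty(\om)$ and $0<\beta_m\le\beta\le\beta_M$;
\item $\zeta:\RR\to\RR$ is locally Lipschitz, $\zeta\ge\zeta_m>0$, and the limit $\kappa\in[0,\infty]$ exists.
\end{enumerate}
\end{hypo}
Thus $\kappa_*\le\kappa$, and $\kappa_*>0$ if and only if $\kappa>0$.

\begin{hypo}
The data satisfy:
\begin{enumerate}[(i)]
\item $0\le\rho_I\in L^\infty(\om\times\RR_+)$, and $\mu_I:=\int_0^\infty\rho_I\,da$ obeys $0<\mu_m\le\mu_I\le\mu_M<1$;
\item $S$ and $\dt S$ belong to $L^\infty(\om\times\RR_+)$, and $\dt S\ge0$;
\item $z_p\in H^1_0(\om)$, and $f_I=\Delta z_p+S(\cdot,0)$ is bounded and nonnegative.
\end{enumerate}
\end{hypo}
The sign conditions correspond to the setting of \cite[Section 7.5]{MO4}, in which the elongations stay nonnegative. We put $L:=\|f_I\|_\infty/\mu_m$. Unless stated otherwise, constants $C$ do not depend on $\e$, $\tau$, $x$ or the time.

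The mechanical energy is $\cE_t(y):=\int_\om\big(\frac12|\nabla y|^2-S(t)y\big)dx$. If $y,y'\in H^1_0(\om)$ have bounded Laplacians, then
\begin{equation}\label{eq.diff}
\cE_t(y)-\cE_t(y')=\frac12\int_\om\big(\Delta y+\Delta y'+2S(t)\big)(y'-y)\,dx .
\end{equation}
Functions of $H^1_0(\om)$ with uniformly bounded Laplacians form a precompact set in $H^1_0(\om)\cap C(\overline\om)$, by the $W^{2,p}$ estimates \cite[Chapter 9]{GT}.

We often use the fast variables
\[
\theta=t/\tau,\qquad Z=(z_\e-z_p)/\e .
\]
In these variables we drop the index $\e$, and usually the argument $x$. A bond born at time $s\ge0$ has elongation $Z(\theta)-Z(s)$ at time $\theta$, and an initial bond has elongation $Z(\theta)$. The force balance and the balance of bonds read
\begin{equation}\label{eq.fast}
f=\e\Delta Z+\Delta z_p+S(\tau\theta),\qquad \partial_\theta\mu+\int_0^\infty\zeta(u)\rho\,da=\beta(1-\mu).
\end{equation}

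\section{Existence and uniqueness for fixed parameters}\label{sec.exist}

\begin{thm}\label{thm.exist}
The system \eqref{eq.rho}--\eqref{eq.z} has a unique global solution such that $z_\e$ is locally Lipschitz from $[0,\infty)$ to $H^1_0\cap L^\infty(\om)$ and \eqref{eq.rho} holds along characteristics. It satisfies
\[
\dt z_\e\ge0,\quad 0\le Z(0)\le L,\quad z_p\le z_\e\le z_S,\quad \rho_\e\ge0,\quad \mu_\e\le\bar\mu:=\max\Big(\mu_M,\frac{\beta_M}{\beta_M+\zeta_m}\Big)<1 .
\]
In particular $u_\e\ge0$ and $f_\e\ge0$.
\end{thm}

\begin{proof}
In this proof constants may depend on $\e$ and on the time interval. For a measurable $m:\om\to[0,1]$, the operator $(m-\e\Delta)^{-1}$ with Dirichlet conditions preserves positivity, and it is bounded on $L^\infty(\om)$ uniformly in $m$. At $\theta=0$ the force balance reads $(\mu_I-\e\Delta)Z(0)=f_I$. This determines $Z(0)$ and gives $0\le Z(0)\le L$. With $V=\partial_\theta Z$ one has $\partial_\theta f=\mu V-\int\zeta(u)u\rho\,da$. As in \cite{MO4}, the force balance for $\theta>0$ is then equivalent to
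\begin{equation}\label{eq.V}
(\mu-\e\Delta)V=\int_0^\infty\zeta(u)\,u\,\rho\,da+\tau\dt S .
\end{equation}

Let $R=1+\sup(z_S-z_p)/\e$. Replace $u$ by its truncation to $[0,R]$ in the off-rate and in the right-hand side of \eqref{eq.V}. A bounded $V$ defines $Z$ and $u$. Since the off-rate is now bounded, \eqref{eq.rho} has a unique solution, with $\rho\ge0$ and $\mu<1$ \cite{MO1}. Solving \eqref{eq.V} gives a new velocity $\tilde V$, with $0\le\tilde V\le C$ independently of $V$. The truncated nonlinearities are bounded and Lipschitz, so Gronwall's lemma yields, for two velocities,
\[
\sup_{x,a}|u_1-u_2|(\theta)+\sup_x\int_0^\infty|\rho_1-\rho_2|(\theta)\,da\le C\int_0^\theta\|V_1-V_2\|_{L^\infty(\om)}\,ds .
\]
By the resolvent identity, $\|\tilde V_1-\tilde V_2\|_{L^\infty(\om)}(\theta)$ satisfies the same bound. Hence $V\mapsto\tilde V$ has a fixed point on every bounded time interval, and this fixed point is nonnegative.

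As long as $Z\le R$, the truncation is inactive and $\Delta z_\e+S=f_\e\ge0$. The maximum principle then gives $z_\e\le z_S$, that is $Z\le R-1$. The same argument applies at $\theta=0$, so by continuity the truncation is never active. Any two solutions have locally bounded $u$ and $V$, so the estimate above also gives uniqueness. The bound on $\mu$ follows from $\partial_\theta\mu\le\beta(1-\mu)-\zeta_m\mu$.
\end{proof}

\section{Energy estimates}\label{sec.nrj}

\subsection{Compactness and a bound on the force}

Let $\cW_\e(t_1,t_2):=\int_{t_1}^{t_2}\int_\om f_\e\,\dt z_\e\,dx\,dt\ge0$ be the work done against the bonds. Multiplying \eqref{eq.z} by $\dt z_\e$ gives
\begin{equation}\label{eq.nrj}
\cE_{t_2}(z_\e(t_2))+\cW_\e(t_1,t_2)=\cE_{t_1}(z_\e(t_1))-\int_{t_1}^{t_2}\!\!\int_\om\dt S\,z_\e\,dx\,dt .
\end{equation}
By \eqref{eq.diff}, $\cE_0(z_\e(0))\le\cE_0(z_p)$. Since $z_\e$ and $S$ are bounded and $\dt S\ge0$, it follows that
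\begin{equation}\label{eq.bounds}
\sup_{t\ge0}\|z_\e(t)\|_{H^1_0\cap L^\infty}+\cW_\e(0,\infty)\le C .
\end{equation}

As $z_\e$ is monotone in time, Helly's selection theorem applies. From any sequence of parameters with $\tau\to0$ we can extract one, still indexed by $\e$, such that
\[
\e/\tau\to\lambda\in[0,1],\qquad z_\e(t)\to z_0(t)\ \text{ in $L^2(\om)$ and weakly in $H^1_0(\om)$, for every }t\ge0 .
\]
We fix such a sequence. Fast loading corresponds to $\lambda=0$. The limit is nondecreasing in time and $z_0(0)=z_p$. For $t<0$ we set $z_0(t)=z_p$ and $S(t)=S(0)$. We write
\[
f_0:=\Delta z_0+S,\qquad [z_0](t):=z_0(t^+)-z_0(t^-),
\]
so that $f_0(0^-)=f_I$. A time $t\in\RR$ is a \emph{continuity point} if $[z_0](t)=0$. All but countably many times are continuity points.

We also need averages over one bond lifetime. For this purpose we extend $Z$ and $f$ to $\theta<0$ by their values at $\theta=0$. For $j\in\mathbb Z$, let $Z^j$, $f^j$ and $S^j$ be the averages of $Z$, $f$ and $S(\tau\theta)$ over $j<\theta<j+1$. With $y^j:=z_p+\e Z^j$ we have
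\begin{equation}\label{eq.yj}
\Delta y^j+S^j=f^j .
\end{equation}

\begin{lem}\label{lem.yield}
Let $\kappa>0$.
\begin{enumerate}[(i)]
\item For every interval $I\subset\RR_+$,
\[
\kappa_*\int_If\,d\theta\le\int_I\int_0^\infty\zeta(u)\rho\,da\,d\theta\le1+\beta_M|I| .
\]
In particular $0\le f^j\le C$ for all $j\in\mathbb Z$.
\item Every weak-$*$ limit $\mu_0$ of $\mu_\e$ satisfies $\kappa_*f_0+\beta\mu_0\le\beta$ a.e.\ in $\om\times\RR_+$. Moreover $0\le f_0(t^\pm)\le\beta/\kappa_*$ for $t>0$, and $0\le f_0(0^+)\le\beta/\kappa_*$.
\item If $t$ is a continuity point and $j\tau\to t$, then $y^j\to z_0(t)$ in $H^1_0(\om)$. Along continuity points, the limits $z_0(t^\pm)$ are attained in $H^1_0(\om)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\kappa_*u\le\zeta(u)$, (i) follows by integrating the balance of bonds in \eqref{eq.fast}. For $j<0$ one has $f^j=f(0)\le L$. The same balance gives $\kappa_*f_\e+\beta\mu_\e\le\beta-\tau\dt\mu_\e$, and we pass to the limit in the sense of distributions. Thus $0\le f_0(t)\le\beta/\kappa_*$ for a.e.\ $t>0$, and these bounds carry over to one-sided limits. In (iii), convergence in $L^2(\om)$ follows from monotonicity in time. It holds in $H^1_0(\om)$ because the Laplacians are bounded.
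\end{proof}

The next lemma justifies the name tear-off for a jump of $z_0$.

\begin{lem}\label{lem.ext}
Let $\kappa>0$, $t\ge0$ and $\eta>0$. For a.e.\ $x$ such that $[z_0](x,t)>0$,
\[
\liminf_{\e\to0}\ \inf_{t'\ge0,\ |t'-t|<\eta}\mu_\e(x,t')=0 .
\]
\end{lem}

\begin{proof}
Suppose that $s\ge0$ and $Z(s+h)-Z(s)\ge K$. The bonds present at time $s$ then break at a rate at least $\kappa_*K$ during $(s+h,s+2h)$. Hence
\[
\mu(s+2h)\le e^{-\kappa_*Kh}+2\beta_Mh .
\]
Along a subsequence, $z_\e\to z_0$ a.e.\ in $\om$ at all the times $(t\pm\eta')_+$ with $\eta'$ rational. Let $J=[z_0](x,t)>0$, and fix $h>0$ and a rational $\eta'\in(0,\eta)$. For small $\e$, the function $Z(x,\cdot)$ increases by at least $J/(2\e)$ while $t'$ runs through $[(t-\eta')_+,t+\eta']$. In fast time this interval is covered by at most $3\eta'/(\tau h)$ intervals of length $h$. Since $\e\le\tau$, on one of them we may take $K=Jh/(6\eta')$. Let $\e\to0$, then $\eta'\to0$, then $h\to0$.
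\end{proof}

\subsection{A sharp dissipation inequality}

For a nondecreasing function $Z$ of one variable and $s\le\theta$, we set
\[
U(s,\theta):=Z(\theta)-Z(s),\qquad p(s,\theta):=\int_s^\theta U(s,r)\,dr,\qquad q(s,\theta):=\int_s^\theta U(r,\theta)\,dr .
\]
If the off-rate is $ku$, a bond born at time $s$ survives until $\theta$ with probability $e^{-kp}$. The function $q$ plays the same role for the time-reversed motion. The two are related by
\begin{equation}\label{eq.pq}
p+q=(\theta-s)\,U .
\end{equation}

\begin{prop}\label{prop.sharp}
Let $Z:\RR\to\RR$ be Lipschitz, nondecreasing, and constant on $(-\infty,s_1]$ and on $[s_2,\infty)$, where $s_1\le s_2$. Then for all $k,h>0$,
\[
\int_\RR\Big(\int_{\theta-h}^\theta U(s,\theta)\,e^{-kp(s,\theta)}\,ds\Big)Z'(\theta)\,d\theta\ \ge\ \frac{Z(s_2)-Z(s_1)}k-\frac{4(s_2-s_1+h)}{k^2h^2}.
\]
\end{prop}

The constant $1/k$ is optimal, as one sees by taking $Z$ affine on $[s_1,s_2]$ with a large slope.

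\begin{proof}
Replacing $Z$ by $kZ$, we may assume $k=1$. We regard $U,p,q$ as functions of $\theta$ and of the age $a=\theta-s$. They vanish unless $s_1<\theta<s_2+a$, and
\[
(\partial_\theta+\partial_a)U=Z'(\theta),\qquad(\partial_\theta+\partial_a)p=U,\qquad\partial_aq=U .
\]
Therefore $(\partial_\theta+\partial_a)(\frac12U^2e^{-p})=Z'Ue^{-p}-\frac12U^3e^{-p}$. We integrate over $\theta\in\RR$ and $0<a<h$. The boundary term vanishes at $a=0$ and is nonnegative at $a=h$, so
\begin{equation}\label{eq.wd}
\int_0^h\!\!\int_\RR Z'Ue^{-p}\,d\theta\,da\ge\int_0^h\!\!\int_\RR\tfrac12U^3e^{-p}\,d\theta\,da .
\end{equation}

Now define
\begin{equation}\label{eq.PQ}
P(p):=(2p^2+4p+3)e^{-p},\qquad Q(q):=(2q+3)e^{-q},\qquad G(a):=\frac1{a^2}\int_\RR\big(P(p)-Q(q)\big)\,d\theta .
\end{equation}
The integrand has compact support in $\theta$ because $P(0)=Q(0)$. Since $\int\partial_\theta P(p)\,d\theta=0$, and since $aU=p+q$ by \eqref{eq.pq}, we find
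\[
G'(a)=\frac1{a^3}\int_\RR\Big((p+q)\big(P'(p)-Q'(q)\big)-2\big(P(p)-Q(q)\big)\Big)d\theta .
\]
By Lemma \ref{lem.alg} of the appendix, the last integrand is at least $-\frac12(p+q)^3e^{-p}$. Hence
\[
\int_\RR\tfrac12U^3e^{-p}\,d\theta\ge-G'(a),
\]
and the right-hand side of \eqref{eq.wd} is at least $G(0^+)-G(h)$.

As $a\to0$ we have $p,q=O(a^2)$ and $P(p)-Q(q)=p+q+O(a^4)$. Also $\int_\RR(p+q)\,d\theta=a\int_\RR U\,d\theta=a^2(Z(s_2)-Z(s_1))$. Thus $G(0^+)=Z(s_2)-Z(s_1)$. Finally $P\le4$ and $Q\ge0$ give $G(h)\le4(s_2-s_1+h)/h^2$.
\end{proof}

\subsection{The work done against the bonds}

In this subsection $\kappa<\infty$, and we return to the solution at a fixed point $x$. For $k>\kappa$ and $0<h\le1$, we set
\[
\zeta_k:=\sup_{u\ge0}(\zeta(u)-ku)<\infty,\qquad\varphi(s,\theta):=U(s,\theta)e^{-kp(s,\theta)},\qquad\Phi(\theta):=\int_{(\theta-h)_+}^\theta\varphi(s,\theta)\,ds .
\]
We use the bound $\zeta(u)\le\zeta_k+ku$ along characteristics. Counting only the bonds born after time $(\theta-h)_+$ gives
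\begin{equation}\label{eq.young}
f(\theta)\ge\beta e^{-\zeta_kh}\int_{(\theta-h)_+}^\theta(1-\mu(s))\,\varphi(s,\theta)\,ds .
\end{equation}
A bond present at time $s$ with age $a$ has elongation $u(a,s)+U(s,r)$ at time $r\ge s$. Counting only these bonds gives
\begin{equation}\label{eq.old}
f(\theta)\ge e^{-\zeta_kh}\varphi(s,\theta)\int_0^\infty e^{-k(\theta-s)u(a,s)}\rho(a,s)\,da,\qquad0\le s\le\theta\le s+h .
\end{equation}

The saturation factor $1-\mu$ in \eqref{eq.young} could lower the threshold. The next lemma shows that it does not. The bonds which block the binding sites either carry the missing force themselves or break quickly.

\begin{lem}\label{lem.sat}
Let $0<\kappa<k<\infty$ and $\delta>0$. If $h$ is small enough, depending only on $k$, $\delta$ and the data, then $\beta\Phi(\theta)\le(1+\delta)f(\theta)+\delta$ for all $\theta\ge0$.
\end{lem}

\begin{proof}
Let $M>0$ and $(\theta-h)_+<s<\theta$. For $u\ge0$ we have $1\le e^{kM}e^{-k(\theta-s)u}+(\theta-s)u/M$. We integrate this inequality against $\rho(a,s)\,da$, multiply by $\varphi(s,\theta)$ and use \eqref{eq.old}:
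\[
\mu(s)\varphi(s,\theta)\le e^{kM+\zeta_kh}f(\theta)+\frac{f(s)}M\,(\theta-s)\varphi(s,\theta).
\]
Since $p(r,\theta)\le p(s,\theta)$ for $s\le r\le\theta$, we have $q(s,\theta)e^{-kp(s,\theta)}\le\Phi(\theta)$. By \eqref{eq.pq} it follows that $(\theta-s)\varphi(s,\theta)\le1/k+\Phi(\theta)$. By Lemma \ref{lem.yield}, the integral of $f(s)$ over $((\theta-h)_+,\theta)$ is at most $C_*:=(1+\beta_M)/\kappa_*$. Inserting these bounds into \eqref{eq.young}, we obtain
\[
\Big(1-\frac{C_*}M\Big)\beta\Phi\le e^{\zeta_kh}\big(1+\beta_Mhe^{kM}\big)f+\frac{\beta_MC_*}{kM}.
\]
Choose $M$ large and then $h$ small.
\end{proof}

\begin{prop}\label{prop.work}
Put $t_1^\tau:=t_1+\tau$ if $t_1>0$, and $t_1^\tau:=0$ if $t_1=0$. For every $\delta>0$ there is a constant $C_\delta$ such that, whenever $t_1\ge0$ and $t_2\ge t_1^\tau$,
\begin{align}
\int_\om\frac\beta\kappa\big(z_\e(t_2)-z_\e(t_1^\tau)\big)dx&\le\cW_\e(t_1,t_2)+\delta+C_\delta\frac\e\tau(t_2-t_1+\tau)&&\text{if }0<\kappa<\infty,\label{eq.work}\\
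\int_\om\big(z_\e(t_2)-z_\e(t_1^\tau)\big)dx&\le\delta+C_\delta\frac\e\tau(t_2-t_1+\tau)&&\text{if }\kappa=0.\label{eq.work0}
\end{align}
\end{prop}

\begin{proof}
Let $\sigma=t_1/\tau$, $s_2=t_2/\tau$ and $\sigma\le s_1\le s_2$. We apply Proposition \ref{prop.sharp} to the function which equals $Z$ on $[s_1,s_2]$ and is constant on either side. For this function the integrand at $s<s_1$ equals $\varphi(s_1,\theta)$. Hence
\begin{equation}\label{eq.loc}
\frac{Z(s_2)-Z(s_1)}k\le\int_{s_1}^{s_2}\Phi\,dZ+h\int_{s_1}^{\min(s_1+h,s_2)}\varphi(s_1,\theta)\,dZ(\theta)+C_{k,h}(s_2-s_1+1).
\end{equation}
If $t_1>0$, we average over $s_1\in(\sigma,\sigma+1)$. By Fubini's theorem, the average of the second term on the right is at most $h\int_\sigma^{s_2}\Phi\,dZ$. If $t_1=0$, we take $s_1=0$. Then \eqref{eq.old} with $s=0$ and $u(a,0)=Z(0)\le L$ gives $\varphi(0,\theta)\le C_kf(\theta)$ for $\theta\le h$, where $C_k=e^{\zeta_k+kL}/\mu_m$. In both cases
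\begin{equation}\label{eq.loc2}
\frac{Z(s_2)-Z(t_1^\tau/\tau)}k\le\int_\sigma^{s_2}\big((1+h)\Phi+C_khf\big)\,dZ+C_{k,h}(s_2-\sigma+1).
\end{equation}

If $\kappa>0$, we multiply by $\e\beta$, integrate over $\om$ and use Lemma \ref{lem.sat}. The total work and the total displacement are bounded by \eqref{eq.bounds}. Taking $k$ close to $\kappa$ and then $h$ small therefore gives \eqref{eq.work}.

If $\kappa=0$, we choose $h$ such that $\zeta_kh\le1$ and $C_kh\le1$. Then \eqref{eq.young} and $\mu\le\bar\mu<1$ give $\Phi\le Cf$, with $C$ independent of $k$. We multiply \eqref{eq.loc2} by $\e k$, integrate over $\om$, use \eqref{eq.bounds}, and take $k$ small. This gives \eqref{eq.work0}.
\end{proof}

\section{Convergence for off-rates of at most linear growth}\label{sec.lin}

When $0<\kappa<\infty$ we set $\cJ_t(y):=\cE_t(y)+\int_\om\frac\beta\kappa\,y\,dx$.

\subsection{The tear-off criterion}

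\begin{thm}\label{thm.crit}
\begin{enumerate}[(i)]
\item If $\kappa=0$, then $z_0$ has no jump. If in addition $\lambda=0$, then $z_0\equiv z_p$.
\item If $0<\kappa<\infty$, then at every time $t\ge0$ the jump $w=[z_0](t)$ satisfies
\begin{equation}\label{eq.jump}
\frac12\int_\om|\nabla w|^2dx\le\int_\om\Big(f_0(t^-)-\frac\beta\kappa\Big)w\,dx .
\end{equation}
\item If $0<\kappa=\kappa_*<\infty$, then $z_0$ has no jump at positive times. It jumps at $t=0$ if and only if $f_I>\beta/\kappa$ on a set of positive measure, and $\|[z_0](0)\|_{H^1_0}\le C\|(f_I-\beta/\kappa)_+\|_{L^2}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $t_1$ be either $0$ or a positive continuity point, and let $t_2>t_1$. In both cases $z_\e(t_1^\tau)\to z_0(t_1)$ in $L^2(\om)$. When we examine a time $t\ge0$, we let $t_2\downarrow t$ and $t_1\uparrow t$ along continuity points, with $t_1=0$ if $t=0$. After that we let $\delta\to0$.

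If $\kappa=0$, then \eqref{eq.work0} gives $\|z_0(t_2)-z_0(t_1)\|_{L^1}\le\delta+C_\delta\lambda(t_2-t_1)$. This proves (i).

Let $0<\kappa<\infty$. We claim that
\[
\limsup_{\e\to0}\cE_{t_1}(z_\e(t_1))\le\cE_{t_1}(z_0(t_1)).
\]
Take $y=z_p$ if $t_1=0$, and otherwise $y=y^j$ with $j=\lfloor t_1/\tau\rfloor-1$. Then $y\le z_\e(t_1)$ and $\Delta y+S(t_1)\ge0$. So \eqref{eq.diff} gives $\cE_{t_1}(z_\e(t_1))\le\cE_{t_1}(y)$, and the claim follows from Lemma \ref{lem.yield}(iii).

We now combine \eqref{eq.nrj} with \eqref{eq.work} and use weak lower semicontinuity at time $t_2$:
\begin{equation}\label{eq.limnrj}
\cJ_{t_2}(z_0(t_2))\le\cJ_{t_1}(z_0(t_1))-\int_{t_1}^{t_2}\!\!\int_\om\dt S\,z_0\,dx\,dt+\delta+C_\delta\lambda(t_2-t_1).
\end{equation}
By Lemma \ref{lem.yield}(iii), this yields $\cJ_t(z_0(t^+))\le\cJ_t(z_0(t^-))$. Expanding the quadratic functional around $z_0(t^-)$ gives \eqref{eq.jump}.

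Finally let $\kappa_*=\kappa$. For $t>0$ we have $f_0(t^-)\le\beta/\kappa$ by Lemma \ref{lem.yield}. Since $w\ge0$, \eqref{eq.jump} forces $w=0$. At $t=0$, \eqref{eq.jump} and Poincar\'e's inequality give the stated bound, so there is no jump if $f_I\le\beta/\kappa$. Otherwise $f_0(0^+)\le\beta/\kappa$ implies $f_0(0^+)\ne f_I$, and there is a jump.
\end{proof}

\subsection{Dry friction}

\begin{thm}\label{thm.dry}
Let $0<\kappa=\kappa_*<\infty$ and $\lambda=0$, and put $z^*:=z_0(0^+)$. For every $t>0$, $z_0(t)$ is the solution of the obstacle problem
\begin{equation}\label{eq.obst}
z_0(t)=\operatorname*{arg\,min}\big\{\cJ_t(y):\ y\in H^1_0(\om),\ y\ge z^*\big\}.
\end{equation}
In particular \eqref{eq.coulomb} holds, in the sense that $z_0(t)=z^*$ a.e.\ on $\{f_0(t)<\beta/\kappa\}$. For every $T>0$, $\mu_\e\to0$ in $L^1$ of the sliding zone $\{(x,t):0<t<T,\ z_0>z^*\}$.

If $f_I\le\beta/\kappa$, then $z^*=z_p$, and the whole family converges:
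\[
\sup_{0\le t\le T}\|z_\e(t)-z_0(t)\|_{H^1_0}\to0\qquad\text{as }\tau\to0\text{ and }\e/\tau\to0 .
\]
\end{thm}

\begin{proof}
We follow the usual route for rate-independent systems \cite{MiRo}, which combines stability with an energy inequality. For $t\ge0$, let $\bar z(t)$ be the unique minimizer in \eqref{eq.obst} and let $e(t)=\cJ_t(\bar z(t))$.

Suppose that $y\in H^1_0(\om)$ satisfies $y\ge z^*$ and $\Delta y+S(t)\le\beta/\kappa$. We test this inequality by $(\bar z-y)_+$, and we use $\min(\bar z,y)$ in the variational inequality for $\bar z$. This gives $\nabla(\bar z-y)_+=0$, that is $\bar z(t)\le y$. By Lemma \ref{lem.yield} and the continuity of $z_0$ on $(0,\infty)$, we deduce that $\bar z(0)=z^*$ and that $\bar z(t)\le z_0(t)$ for $t>0$.

For $0\le t<t'$ we have $S(t')\ge S(t)$, and therefore
\[
e(t')=\cJ_t(\bar z(t'))-\int_\om(S(t')-S(t))\bar z(t')\,dx\ge e(t)-\int_\om(S(t')-S(t))z_0(t')\,dx .
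\]
Summing over finer and finer partitions, we get
\begin{equation}\label{eq.e}
e(t)\ge\cJ_0(z^*)-\int_0^t\!\!\int_\om\dt S\,z_0\,dx\,ds .
\end{equation}
On the other hand, take \eqref{eq.limnrj} with $\lambda=0$ and $t_2=t$, and let $\delta\to0$ and $t_1\downarrow0$. It shows that $\cJ_t(z_0(t))$ is at most the right-hand side of \eqref{eq.e}. Since $z_0(t)\ge z^*$, we conclude that $z_0(t)=\bar z(t)$.

The complementarity condition for \eqref{eq.obst} is $(\beta/\kappa-f_0)(z_0-z^*)=0$. Hence $f_0=\beta/\kappa$ in the sliding zone, and Lemma \ref{lem.yield}(ii) gives $\mu_0=0$ there. Since $\mu_\e\ge0$, the convergence holds in $L^1$.

If $f_I\le\beta/\kappa$, then $z^*=z_p$ by Theorem \ref{thm.crit}, so the limit does not depend on the subsequence. By \eqref{eq.nrj} and \eqref{eq.work} with $t_1=0$, followed by \eqref{eq.e},
\[
\cJ_t(z_\e(t))\le\cJ_0(z_p)-\int_0^t\!\!\int_\om\dt S\,z_\e\,dx\,ds+o(1)\le e(t)+o(1)
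\]
uniformly on $[0,T]$. As $z_\e(t)\ge z_p$, the variational inequality gives $\frac12\|\nabla(z_\e-z_0)(t)\|_{L^2}^2\le\cJ_t(z_\e(t))-e(t)$. This proves the last claim.
\end{proof}

\section{Convergence for superlinear off-rates}\label{sec.super}

In this section $\kappa=\infty$, so that $\chi(K):=\sup_{u\ge K}u/\zeta(u)\to0$ as $K\to\infty$.

\subsection{A rapid slip erases the force}

For $K\ge L$, let $f_{>K}$ be the force carried by the bonds of elongation larger than $K$, with $f_{>K}=0$ for $\theta\le0$. By Lemma \ref{lem.yield}(i), for every interval $I\subset\RR$,
\begin{equation}\label{eq.equi}
f\le K+f_{>K},\qquad\int_If_{>K}\,d\theta\le\chi(K)(1+\beta_M|I|).
\end{equation}

\begin{lem}\label{lem.erase}
Let $\omega(h):=\beta_M\inf_{K'>0}\big(K'h+2\chi(K')\big)$, so that $\omega(h)\to0$ as $h\to0$. For all $\alpha\in\RR$, $h>0$ and $K\ge L$,
\[
\int_\alpha^{\alpha+h}f(\theta)\,\mathbf 1_{\{Z(\theta)-Z(\theta-h)>K\}}\,d\theta\le h\,\omega(h)+\chi(K)(1+\beta_Mh).
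\]
\end{lem}

\begin{proof}
If $Z(\theta)-Z(\theta-h)>K$, then $\theta>0$. The bonds which were not born in $((\theta-h)_+,\theta)$ then have elongation larger than $K$, and their contribution is bounded by \eqref{eq.equi}.

The remaining bonds have mass at most $\beta_Mh$. Those among them with $u\le K'$ contribute at most $K'\beta_Mh^2$ to the integral. For those with $u>K'$ we use $u\le\chi(K')\zeta(u)$. They were born in $(\alpha-h,\alpha+h)$, and the time integral of $\int\zeta(u)\rho\,da$ over a family of bonds is at most the mass with which it was born. So they contribute at most $2\beta_Mh\,\chi(K')$.
\end{proof}

\subsection{A rigidity result}

We shall use a theorem of Ambrosio, Ponce and Rodiac \cite[Theorem 1.1]{APR} in the following form: if $W$ and $\Delta W$ belong to $L^1_{\rm loc}$, then $\Delta W=0$ a.e.\ on $\{W=0\}$.

Consider any sequence of parameters with $\tau\to0$. Let $j\in\mathbb Z$, $x\in\RR^n$ and $\Lambda\to\infty$ vary along it, and put $\ell=\sqrt{\e\Lambda}$. Let $D\subset\RR^n$ be a connected open set such that, for every compact $D'\subset D$, eventually $x+\ell D'\subset\om$. For $\xi\in D$ and $\theta\in I=(0,m)$, where $m>0$ is fixed, we define
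\[
Y_\e(\xi,\theta):=\frac{Z(x+\ell\xi,j+\theta)-Z^{j-1}(x+\ell\xi)}\Lambda\ge0,\qquad F_\e(\xi,\theta):=f(x+\ell\xi,j+\theta).
\]

\begin{prop}\label{prop.rigid}
Assume that $Y_\e$ is bounded on $D'\times I$ for every compact $D'\subset D$. Then, along a subsequence, $Y_\e\to Y$ a.e., and $F_\e\rightharpoonup F$ weakly in $L^1(D'\times I)$ for every such $D'$. The integrals $\int_0^\theta Y_\e\,ds$ converge locally uniformly in $\xi$. Moreover there is $\theta_*\in[0,m]$ such that
\[
Y\text{ and }F\text{ do not depend on }\theta\text{ in }D\times(0,\theta_*),\qquad F=0\text{ in }D\times(\theta_*,m).
\]
\end{prop}

\begin{proof}
\emph{Compactness.} By \eqref{eq.fast} and \eqref{eq.yj},
\[
\Delta_\xi Y_\e=F_\e-f^{j-1}(x+\ell\xi)+O(\tau).
\]
By \eqref{eq.equi}, $F_\e$ is equi-integrable. The functions $\int_0^\theta Y_\e\,ds$ are locally bounded, equi-Lipschitz in $\theta$, and have bounded Laplacians in $\xi$. A subsequence of them therefore converges locally uniformly. They are convex in $\theta$, so their derivatives $Y_\e$ converge a.e. The limit $Y$ is nondecreasing in $\theta$, and $\Delta Y-F$ does not depend on $\theta$. Thus, for a.e.\ pair $\theta_1<\theta_2$, the function $W=Y(\cdot,\theta_2)-Y(\cdot,\theta_1)$ satisfies
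\begin{equation}\label{eq.W}
W\ge0,\qquad\Delta W=F(\cdot,\theta_2)-F(\cdot,\theta_1)\in L^1_{\rm loc}(D).
\end{equation}

\emph{The force is constant where there is no slip.} By \eqref{eq.W} and \cite{APR}, $F(\cdot,\theta_2)=F(\cdot,\theta_1)$ a.e.\ on $\{W=0\}$. By Fubini's theorem, for a.e.\ $\xi$ the function $F(\xi,\cdot)$ is a.e.\ constant on each interval on which $Y(\xi,\cdot)$ is constant.

\emph{The force vanishes after a slip.} Let $\alpha$ and $h$ be rational, with $(\alpha-h,\alpha+h)\subset I$, and let $E_h=\{(\xi,\theta):Y(\xi,\theta)>Y(\xi,\theta-h)\}$. Since $\Lambda\to\infty$, at a.e.\ point of $E_h$ the increment $\Lambda(Y_\e(\xi,\theta)-Y_\e(\xi,\theta-h))$ of $Z$ eventually exceeds any given $K$. We integrate the inequality of Lemma \ref{lem.erase} against a nonnegative test function of $\xi$. We pass to the limit, using equi-integrability, and then let $K\to\infty$. For a.e.\ $\xi$ this gives
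\begin{equation}\label{eq.Eh}
\int_\alpha^{\alpha+h}F\,\mathbf 1_{E_h}\,d\theta\le h\,\omega(h).
\end{equation}
By continuity, \eqref{eq.Eh} extends to real $\alpha$.

Let $\Sigma(\xi)\subset I$ be the support of the measure $\partial_\theta Y(\xi,\cdot)$. If $\alpha\in\Sigma(\xi)$ and $h$ is small, then $\{\xi\}\times(\alpha,\alpha+h)\subset E_h$. So the mean of $F(\xi,\cdot)$ over $(\alpha,\alpha+h)$ tends to $0$ as $h\to0$ through rational values. By Lebesgue's differentiation theorem, $F(\xi,\cdot)=0$ a.e.\ on $\Sigma(\xi)$. By the previous step, it also vanishes on every component of $I\setminus\Sigma(\xi)$ whose left end point lies in $\Sigma(\xi)$. Hence $F(\xi,\cdot)$ is constant before $\inf\Sigma(\xi)$ and zero afterwards.

\emph{Conclusion.} Since $F\ge0$, the last statement shows that $F$ is nonincreasing in $\theta$. The functions $W$ in \eqref{eq.W} are therefore superharmonic. By the strong minimum principle, each of them is either zero or positive a.e.\ in $D$. Let $(0,\theta_*)$ be the largest interval, possibly empty, on which $Y$ does not depend on $\theta$. Then $F$ does not depend on $\theta$ there. If $\theta_*<\theta'<m$, some $W$ with $\theta_2<\theta'$ is nonzero, hence positive a.e. So $\inf\Sigma(\xi)\le\theta'$ for a.e.\ $\xi$, and $F=0$ for $\theta>\theta'$.
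\end{proof}

Let $w^j:=Z^{j+1}-Z^j\ge0$ be the slip during one step. By \eqref{eq.yj} and Lemma \ref{lem.yield}, $|\e\Delta w^j|\le C$; in particular $w^j$ is continuous. The next lemma says that a large slip which is far from the boundary, relative to its own size, does very little work.

\begin{lem}\label{lem.ball}
For every $\delta\in(0,1)$ there is $N=N_\delta$ with the following property. Suppose that $\tau\le1/N$ and that $x\in\om$ and $j\in\mathbb Z$ satisfy
\begin{equation}\label{eq.good}
w^j(x)\ge N,\qquad w^{j-1}(x)+w^{j+1}(x)\le\frac{w^j(x)}\delta,\qquad\dist(x,\partial\om)\ge N\sqrt{\e w^j(x)} .
\end{equation}
Then there is a radius $0<r\le\dist(x,\partial\om)/5$ such that
\[
\int_{B(x,5r)}(f^j+f^{j+1})\,w^j\,dx'\le\delta\int_{B(x,r)}w^j\,dx' .
\]
\end{lem}

\begin{proof}
Otherwise there is a sequence of counterexamples with $N\to\infty$. We take $\Lambda=w^j(x)$, $D=\RR^n$ and $m=2$. Then $Y_\e$ is bounded above by $(w^{j-1}+w^j+w^{j+1})(x+\ell\xi)/\Lambda$. This function of $\xi$ is nonnegative, has a bounded Laplacian, and is at most $1+1/\delta$ at the origin. By Harnack's inequality it is locally bounded, so Proposition \ref{prop.rigid} applies.

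The rescaled slip $w^j(x+\ell\xi)/\Lambda$ converges locally uniformly to $\hat w=\int_1^2Y\,d\theta-\int_0^1Y\,d\theta$. This limit is nonnegative, has a bounded Laplacian, and satisfies $\hat w(0)=1$. In particular $\theta_*<2$. Write $F=F_*(\xi)\mathbf 1_{\{\theta<\theta_*\}}$. The rescaled $f^j+f^{j+1}$ converges weakly-$*$ to $\hat f=\theta_*F_*$, and
\[
-\Delta\hat w=\min(\theta_*,2-\theta_*)\,F_* .
\]
So $\hat w$ is superharmonic, and $0\le\hat f\le-C'\Delta\hat w$ for some finite $C'$.

The mean of $\hat w$ over $B_R=B(0,R)$ is nonincreasing in $R$ and at most $1$. Testing $-\Delta\hat w$ against a cut-off function gives, with constants independent of $R$,
\[
\int_{B_{5R}}\hat f\le\frac{C}{R^2}\int_{B_{10R}}\hat w\le\frac{C}{R^2}\int_{B_R}\hat w .
\]
The functions $R^{-2}\hat w(R\,\cdot)$ have uniformly bounded Laplacians and tend to $0$ in $L^1(B_{10})$ as $R\to\infty$. They therefore tend to $0$ uniformly on $B_5$, that is $\sup_{B_{5R}}\hat w=o(R^2)$. Hence $\int_{B_{5R}}\hat f\hat w<\delta\int_{B_R}\hat w$ for some $R$. Far enough along the sequence, the radius $r=R\ell$ has the required properties, which is a contradiction.
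\end{proof}

\subsection{Tear-off is total}

\begin{thm}\label{thm.total}
Let $\kappa=\infty$.
\begin{enumerate}[(i)]
\item At every time $t\ge0$, either $z_0(t^+)=z_0(t^-)$ or $z_0(t^+)=z_S(t)$.
\item If $f_I>\beta/\kappa_*$ on a set of positive measure, then $z_0(0^+)=z_S(0)$, and $z_S(0)>z_p$ everywhere in $\om$.
\item Assume $\lambda=0$ and $f_I\ge c>0$, and let $t_*:=\sup\{t\ge0:z_0(t)=z_p\}$. Then $\Delta z_p+S(t)\le\beta/\kappa_*$ for $0<t<t_*$. If $t_*<\infty$, then $z_0(t_*^+)=z_S(t_*)$.
\end{enumerate}
\end{thm}

\begin{proof}
We call $t$ a \emph{collapse time} if there are integers $j=j(\e)$ with $j\tau\to t$ and $\limsup\e\|w^j\|_\infty>0$. Let $\mathcal C\subset[0,\infty)$ be the closure of the set of collapse times.

\emph{Step 1: $z_0(t^+)=z_S(t)$ for $t\in\mathcal C$.} Let $t$ be a collapse time. The functions $\e w^j=y^{j+1}-y^j$ are precompact in $C(\overline\om)$, so a subsequence converges to a nonzero limit. We apply Proposition \ref{prop.rigid} with $\Lambda=1/\e$, $x=0$, $D=\om$ and $m=3$. Then $\ell=1$, and $Y_\e$ is bounded by \eqref{eq.bounds}. The limit of $\e w^j$ is $\int_1^2Y\,d\theta-\int_0^1Y\,d\theta$, so $\theta_*<2$. Thus $f^{j+2}\rightharpoonup0$, and $y^{j+2}\to z_S(t)$ by \eqref{eq.yj}. By monotonicity,
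\[
z_S(t)\le z_0(t')\le z_S(t')\qquad\text{for all }t'>t .
\]
Since $z_S$ is continuous in time, this property passes to the closure $\mathcal C$, and the claim follows.

\emph{Step 2: an estimate away from $\mathcal C$.} Let $t_1<t_2$ be continuity points, possibly negative, such that $[t_1,t_2]\cap\mathcal C=\emptyset$. Put $w=z_0(t_2)-z_0(t_1)$. We claim that for every $\delta\in(0,1)$,
\begin{equation}\label{eq.nowork}
\int_\om\big(f_0(t_1)+f_0(t_2)\big)w\,dx\le C(t_2-t_1)\|w\|_{L^1}+C\delta+C_\delta\lambda(t_2-t_1).
\end{equation}

Let $j_i=\lfloor t_i/\tau\rfloor$, and let all sums run over $j_1\le j<j_2$. Since $[t_1,t_2]$ contains no collapse time, $m_\e:=\max_{j_1\le j<j_2}\e\|w^j\|_\infty\to0$. We estimate
\[
A_\e:=\sum_j\e\int_\om(f^j+f^{j+1})\,w^j\,dx
\]
by splitting the pairs $(x,j)$ into four classes. We use that $0\le f^j\le C$ and that $\sum_{j\in\mathbb Z}\e w^j\le C$ pointwise.
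\begin{itemize}
\item The pairs which satisfy \eqref{eq.good}. For each $j$, Vitali's covering lemma selects disjoint balls $B(x,r)$ among those of Lemma \ref{lem.ball}, whose five-fold dilations cover these points. The contribution is at most $\delta\sum_j\e\int_\om w^j\le C\delta$.
\item The pairs with $w^j(x)<N_\delta$. They contribute at most $C\e N_\delta(j_2-j_1)\le C_\delta\frac\e\tau(t_2-t_1+\tau)$.
\item The pairs with $w^j(x)<\delta(w^{j-1}+w^{j+1})(x)$. They contribute at most $C\delta$.
\item The remaining pairs. They satisfy $\dist(x,\partial\om)<N_\delta\sqrt{m_\e}$, so they contribute $o(1)$.
\end{itemize}
Hence $\limsup A_\e\le C\delta+C_\delta\lambda(t_2-t_1)$.

On the other hand, we insert \eqref{eq.yj} into $A_\e$. The terms with Laplacians telescope, and $S^j\ge S^{j_1}$. Therefore
\[
A_\e\ge\int_\om\big(\Delta y^{j_1}+\Delta y^{j_2}+2S^{j_1}\big)(y^{j_2}-y^{j_1})\,dx .
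\]
By Lemma \ref{lem.yield}(iii), the right-hand side converges to $\int_\om(f_0(t_1)+f_0(t_2)-S(t_2)+S(t_1))\,w\,dx$. This proves \eqref{eq.nowork}.

\emph{Step 3: conclusion.} Let $t\notin\mathcal C$, and take $t_1<t<t_2$ as in Step 2. Since $f_0(t_i)\ge0$,
\[
\|\nabla w\|_{L^2}^2=\int_\om\big(f_0(t_1)-f_0(t_2)+S(t_2)-S(t_1)\big)w\,dx\le C\delta+C_\delta(t_2-t_1).
\]
Letting $t_1,t_2\to t$ and then $\delta\to0$, we get $[z_0](t)=0$. Together with Step 1, this proves (i).

In case (ii), Lemma \ref{lem.yield} gives $f_0(0^+)\le\beta/\kappa_*$. So there is a jump at $t=0$, and it is total by (i). Moreover $z_S(0)-z_p=(-\Delta)^{-1}f_I>0$ in $\om$.

In case (iii), the bound before $t_*$ is again Lemma \ref{lem.yield}. Suppose that $t_*<\infty$ and $t_*\notin\mathcal C$, and take $t_1<t_*<t_2$ as in Step 2. Then $z_0(t_1)=z_p$, so $f_0(t_1)\ge f_I\ge c$. Since $\lambda=0$, we can let $\delta\to0$ in \eqref{eq.nowork}, which gives $c\|w\|_{L^1}\le C(t_2-t_1)\|w\|_{L^1}$. If $t_2-t_1$ is small, then $w=0$, which contradicts the definition of $t_*$. Hence $t_*\in\mathcal C$, and Step 1 applies.
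\end{proof}

\section{Concluding remarks}\label{sec.concl}

For the off-rate $\zeta(u)=1+|u|$ used in \cite{MO3,MO4}, one has $\kappa=\kappa_*=1$. The membrane tears off in the limit exactly when $f_I>\beta$ on a set of positive measure. The load and the past position in the simulation of \cite[Section 7.6]{MO4} satisfy this condition with $\beta\equiv1$. By Lemma \ref{lem.ext}, the lower bound on $\mu_\e$ proved in \cite[Section 7.3]{MO4} is thus not uniform in $\e$, and detachment in the limit does not require the on-rate to vanish.

For Bell's law $\zeta(u)=e^{|u|}$, one has $\kappa=\infty$ and $\kappa_*=e$. Suppose that $S$ does not depend on time and that $f_I>\beta/e$ on a set of positive measure. Then $z_\e(t)\to z_S$ for every $t>0$. The adhesion fails everywhere, including in the regions where it initially carried no force.

Three questions are left open. First, we use throughout that the load increases. Proposition \ref{prop.sharp} is proved for monotone motions only, so unloading and hysteresis are not covered. Second, for $\tau=\e$ our results describe the jumps of the limit, but not its slow motion between them. Third, the size of the initial jump in Theorem \ref{thm.crit} and the time $t_*$ in Theorem \ref{thm.total} are bounded but not computed.

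\appendix
\section{An elementary inequality}

\begin{lem}\label{lem.alg}
Let $P$ and $Q$ be defined by \eqref{eq.PQ}. For all $p,q\ge0$,
\[
H:=\tfrac12(p+q)^3e^{-p}+(p+q)\big(P'(p)-Q'(q)\big)-2\big(P(p)-Q(q)\big)\ge0 .
\]
\end{lem}

\begin{proof}
Put $A=p+q$ and $d=p-q$, so that $|d|\le A$. Since $P'(p)=(1-2p^2)e^{-p}$ and $Q'(q)=-(2q+1)e^{-q}$,
\[
e^pH=\tfrac12A^3+A(1-2p^2)-4p^2-8p-6+e^d\big(A(2q+1)+4q+6\big).
\]
Substituting $2p=A+d$ and $2q=A-d$ gives
\[
e^pH=A^2(e^d-1-d)+(A+2)R(d),\qquad R(d):=(3-d)e^d-3-2d-\tfrac12d^2 .
\]
One has $R(0)=R'(0)=R''(0)=0$ and $R'''(d)=-de^d$. By Taylor's formula,
\[
e^pH=d^2\Big(A^2I_0-\tfrac12(A+2)d^2I_1\Big),\qquad I_0=\int_0^1(1-\sigma)e^{\sigma d}d\sigma,\quad I_1=\int_0^1\sigma(1-\sigma)^2e^{\sigma d}d\sigma .
\]
An integration by parts gives $d\,I_1=\int_0^1(3\sigma-1)(1-\sigma)e^{\sigma d}d\sigma$. Hence $(|d|+2)I_1$ is the integral of $(1-\sigma)e^{\sigma d}$ against $-1+5\sigma-2\sigma^2$ if $d\ge0$, and against $1-\sigma-2\sigma^2$ if $d<0$. Both polynomials are at most $2$ on $[0,1]$, so $(|d|+2)I_1\le2I_0$. Finally $|d|\le A$ implies $(A+2)d^2\le A^2(|d|+2)$. Therefore $\frac12(A+2)d^2I_1\le A^2I_0$, and $H\ge0$.
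\end{proof}

\end{document}
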